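\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rg}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{def1}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title[Fine Selmer groups, class groups and divisors]{Fine Selmer groups, ideal class groups and divisors of degree zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
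\subjclass[2020]{11R23}
\keywords{fine Selmer group, ideal class group, uniform $p$-adic Lie extension, $\mu$-invariant, $l_0$-invariant}

\begin{abstract}
Fix an abelian variety $A$ over a number field $K$ and a uniform $p$-adic Lie extension $K_\infty/K$ over which the points of $A[p^k]$ are rational. A theorem of Kleine and M\"uller relates the rank and the truncated $\mu$-invariants of the dual fine Selmer group of $A$ over $K_\infty$ to those of the Iwasawa module of ideal class groups.

We give a short proof. Up to local terms, both Iwasawa modules are coinvariants of a module of divisors of degree zero, taken with different coefficients. The comparison then comes from a single isomorphism modulo $p^k$. No control theorem, asymptotic formula, structure theorem or arithmetic duality theorem is needed.
\end{abstract}

\maketitle

\section{Introduction} \label{section:1}

By a theorem of Iwasawa \cite{iwasawa}, the exponent of $p$ in the class number of the $n$-th layer of a $\Z_p$-extension equals $\mu p^n + \lambda n + \nu$ for large $n$. The numbers $\mu$ and $\lambda$ are invariants of a module over the Iwasawa algebra, namely the projective limit of the $p$-class groups. Coates and Sujatha found that the dual \emph{fine Selmer group} of an elliptic curve is closely tied to this module. Over the cyclotomic $\Z_p$-extension of a field containing the $p$-torsion points, one of the two is finitely generated over $\Z_p$ exactly when the other is (see \cite[Theorem~3.4]{coates-sujatha}). Lim and Murty extended this to abelian varieties (see \cite[Theorem~5.5]{lim-murty}), and Kleine and M\"uller \cite{KM} refined it to an exact formula which holds over non-commutative extensions. Our purpose is to give a short proof of that formula.

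Let $K_\infty/K$ be a Galois extension with uniform pro-$p$ Galois group $G$, and put $\Lambda = \Z_p\ps{G}$ and $\Omega = \F_p\ps{G}$. We write $Y(K_\infty)$ for the projective limit of the $p$-class groups of the finite layers, and $Y_A(K_\infty)$ for the Pontryagin dual of the fine Selmer group of an abelian variety $A$ over $K_\infty$. The $\mu$-invariant of a finitely generated $\Lambda$-module $M$ is the sum of the numbers
\[ f_i(M) = \rg_\Omega \bigl( p^i M[p^\infty] / p^{i+1} M[p^\infty] \bigr), \qquad i \ge 0. \]

\begin{thm}[Kleine--M\"uller] \label{thm:A}
Let $K$ be a number field, totally imaginary if $p=2$, let $A/K$ be an abelian variety of dimension $d$, and let $K_\infty/K$ be as above. Let $\Sigma$ be a finite set of primes of $K$ containing those above $p$, those of bad reduction for $A$ and those ramified in $K_\infty$. If no member of $\Sigma$ splits completely in $K_\infty$ and $A[p^k] \subseteq A(K_\infty)$, then
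\[ j \cdot \rg_\Lambda (Y_A(K_\infty)) + \sum_{i=0}^{j-1} f_i(Y_A(K_\infty)) = 2d \sum_{i=0}^{j-1} f_i(Y(K_\infty)) \qquad (0 \le j \le k). \]
\end{thm}

This is \cite[Theorems~1.1 and 7.2]{KM}. The factor $2d$ is omitted in the introduction of \cite{KM}. It is present in Theorem~7.2 there, where the result is proved, and in the restatement in \cite{KM2}.

The proof in \cite{KM} compares the two groups over each finite layer, up to an error term. To pass to $K_\infty$, it uses a descent estimate for class groups, a control theorem for fine Selmer groups, and an extension of Perbet's asymptotic formula \cite{perbet}, which rests on the structure theory of $\Lambda$-modules. It also needs the theorem that $Y(K_\infty)$ is $\Lambda$-torsion (see \cite[Theorem~6.1]{ochi-venjakob}). The generalisation to Galois representations in \cite{KM2} again goes through a control theorem.

We work instead with the module $\Delta$ of divisors of degree zero supported on the primes above $\Sigma$ in the maximal $\Sigma$-ramified extension $K_\Sigma$. For a Galois lattice $T$, let $X_T$ be the module of $\Gal(K_\Sigma/K_\infty)$-coinvariants of $\Delta \otimes T$. By Shapiro's lemma, $X_T$ is the dual fine Selmer group of $T^\vee$, up to local terms which affect neither the rank nor the $f_i$. For $T = A[p^\infty]^\vee$, the definition gives at once
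\[ X_T/p^k X_T \cong X_{\Z_p} \otimes T/p^k T. \]
Moreover, the finiteness of class numbers forces every homomorphism $X_{\Z_p} \to \Lambda$ to vanish, so the torsion property of $Y(K_\infty)$ takes only a few lines. Theorem~\ref{thm:A} follows from these observations. Besides basic Galois cohomology and class field theory, we use only Nakayama's lemma and the fact that $\Lambda$ and $\Omega$ are Noetherian domains.

The closest earlier argument known to us is due to Lim and Sujatha (see \cite[Sections~3 and 4]{lim-sujatha}), who build on \cite{lim}. They compare congruent representations as modules over the Iwasawa algebra of $\Gal(K_\infty/K_\infty^c)$, where $K_\infty^c \subseteq K_\infty$ is the cyclotomic $\Z_p$-extension. They too enlarge the dual fine Selmer group by local terms before reducing modulo $p^k$. Their enlargement is the second Iwasawa cohomology group, reached through Poitou--Tate duality, and they use the structure theorem for $p$-primary modules. Our $X_T$ is an elementary substitute for that group. The construction itself is classical: it is the first relative homology group of a group and a family of subgroups, in the sense of Bieri and Eckmann \cite{bieri-eckmann}. Extensions of divisors of degree zero by class groups are familiar from the work of Ritter and Weiss \cite{ritter-weiss}; see also \cite{kataoka} for related modules describing class groups. What we add is the observation that this construction proves all of Theorem~\ref{thm:A}, including the torsion property.

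If $K_\infty$ contains all of $A[p^\infty]$, then reduction modulo $p$ also recovers the results of Kleine and M\"uller on the invariant $l_0$ of Cuoco and Monsky, without any class number formula.

\begin{thm} \label{thm:C}
Let $K$ and $A$ be as in Theorem~\ref{thm:A}. Let $K_\infty/K$ be a $\Z_p^l$-extension with $A[p^\infty] \subseteq A(K_\infty)$, in which all decomposition groups above $p$ have dimension at least $2$. Then
\[ l_0(Y_A(K_\infty)) = 2d \cdot l_0(Y(K_\infty)). \]
If $Y_A(K_\infty)$ is finitely generated over $\Z_p\ps{H}$ for a closed subgroup $H$ with $G/H \cong \Z_p$, then this number is at most $\rg_{\Z_p\ps{H}}(Y_A(K_\infty))$.
\end{thm}

This contains \cite[Theorems~1.3 and 1.4]{KM}, without the hypothesis made there on the $\mu$-invariant over $\Z_p\ps{H}$. We also prove the comparison of $\Z_p\ps{H}$-ranks in \cite[Theorem~1.2]{KM}, but only under a decomposition condition which is not stated there, although the proof there uses it (see Remark~\ref{rem:B}).

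Section~\ref{section:2} fixes the notation. Section~\ref{section:3} contains two lemmas on Iwasawa modules and two propositions on $X_T$. Theorem~\ref{thm:A} is deduced at the start of Section~\ref{section:4}, and the rest of that section treats the finer invariants.

\section{Background and notation} \label{section:2}

\subsection{General notation}
Throughout, $K$, $A$, $K_\infty$ and $\Sigma$ are as in the first two sentences of Theorem~\ref{thm:A}, $d \ge 1$, and no member of $\Sigma$ splits completely in $K_\infty$. Primes are finite primes, and $\Sigma(L)$ is the set of primes of a field $L \supseteq K$ above $\Sigma$. The Pontryagin dual of $M$ is $M^\vee$. Tensor products without subscript are taken over $\Z_p$ and carry the diagonal Galois action. If a profinite group $U$ acts on a compact module $M$, then $M_U$ is the largest Hausdorff quotient with trivial action, so that $(M_U)^\vee = (M^\vee)^U$.

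\subsection{Uniform extensions} \label{subsection:uniform}
The uniform group $G$ is torsion-free, and $\Lambda$ and $\Omega = \Lambda/p\Lambda$ are left and right Noetherian rings without zero divisors (see \cite[Theorem~4.5 and Section~7.4]{Dixon}). In particular, the decomposition group $D_v \subseteq G$ at each $v \in \Sigma$ is infinite, since it is non-trivial.

Both rings have skew fields of fractions, and the rank of a finitely generated module is its dimension after extending scalars to that skew field. The rank is additive in short exact sequences, and it is zero exactly when the module is generated by torsion elements. A finitely generated $\Lambda$-module of positive rank has a non-zero homomorphism to $\Lambda$: take a non-zero homomorphism to the skew field, and multiply on the right by a common denominator of the images of the generators.

Let $K_n$ be the fixed field of $G_n = G^{p^n}$, and let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$ and the infinite places. We put
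\[ \GG = \Gal(K_\Sigma/K), \qquad U_n = \Gal(K_\Sigma/K_n) \quad (0 \le n \le \infty). \]
For each $v \in \Sigma$ we fix a prime $\tilde v$ of $K_\Sigma$ above $v$. Its decomposition group is $\GG_v$, and we take $D_v$ to be the image of $\GG_v$ in $G$.

\subsection{Fine Selmer groups} \label{subsection:selmer}
A \emph{lattice} is a free $\Z_p$-module $T$ of finite rank with a continuous action of $\GG$. For finite $n$ we set
\[ \Sel_0(K_n, T^\vee) = \ker \Bigl( H^1(U_n, T^\vee) \longrightarrow \bigoplus_{w \in \Sigma(K_n)} H^1(K_{n,w}, T^\vee) \Bigr), \]
and $\Sel_0(K_\infty, T^\vee)$ is the direct limit of these groups under restriction. We write $Y_T(K_n) = \Sel_0(K_n, T^\vee)^\vee$ for $n \le \infty$.

Two lattices will occur. For $T = A[p^\infty]^\vee$, which has rank $2d$, the module $Y_T(K_\infty)$ is $Y_A(K_\infty)$ by definition. For $T = \Z_p$, class field theory identifies $Y_T(K_n)$, $n < \infty$, with the quotient $Y_\Sigma(K_n)$ of the $p$-class group $Y(K_n)$ by the classes of the primes in $\Sigma(K_n)$. The infinite places play no role here, because $p$ is odd or $K$ is totally imaginary. Hence $Y_{\Z_p}(K_\infty)$ is the limit $Y_\Sigma(K_\infty) = \varprojlim_n Y_\Sigma(K_n)$ under the norm maps.

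\section{Auxiliary results} \label{section:3}

\subsection{Iwasawa modules}
For a finitely generated $\Lambda$-module $M$ we put
\[ \rho_i(M) = \rg_\Omega(p^i M/p^{i+1} M) = \rho_0(p^i M), \]
and we call $M$ \emph{small} if $\rho_0(M) = 0$. The next two lemmas are known in substance (see \cite[Corollary~1.10]{howson} and \cite[Section~2]{lim-sujatha}). We give direct proofs.

\begin{lemma} \label{lemma:rho}
Let $M$ be a finitely generated $\Lambda$-module. Then
\begin{itemize}
\item[(a)] $\rho_0(M) = \rg_\Lambda(M) + \rg_\Omega(M[p])$,
\item[(b)] $\rho_i(M) = \rg_\Lambda(M) + f_i(M)$ for every $i \ge 0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\chi(M) = \rg_\Omega(M/pM) - \rg_\Omega(M[p])$ is additive by the snake lemma. It vanishes on modules killed by $p$, hence on $M[p^\infty]$, and so $\chi(M) = \chi(M/M[p^\infty]) \ge 0$. By additivity it suffices to show that $\chi = \rg_\Lambda$ on cyclic modules $\Lambda/I$. For $I = 0$ both are $1$. If $0 \ne a \in I$, then the rank is $0$, and $0 \le \chi(\Lambda/I) \le \chi(\Lambda/\Lambda a) = 0$ because $\Lambda a \cong \Lambda$.

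(b) Apply (a) to $p^i M$ and to $p^i (M[p^\infty])$. These modules have the same $p$-torsion, and their ranks are $\rg_\Lambda(M)$ and $0$.
\end{proof}

In particular, small modules have rank zero, and their submodules are small.

\begin{lemma} \label{lemma:small}
\textup{(a)} If a homomorphism $\varphi \colon M \to M'$ of finitely generated $\Lambda$-modules has small kernel and cokernel, then $M$ and $M'$ have the same rank, and $\rho_i(M) = \rho_i(M')$ for all $i$.

\textup{(b)} Suppose that a $\Lambda$-module $M$ is generated by finitely many $\Z_p$-submodules, each finitely generated over $\Z_p$ and stable under some infinite subgroup of $G$. Then $M$ is small.
\end{lemma}

\begin{proof}
(a) The ranks agree because small modules have rank zero. The function $\rho_0$ is subadditive in short exact sequences. It does not increase on passing to quotients or, by Lemma~\ref{lemma:rho}(a), to submodules. Hence $\rho_0(M) = \rho_0(\varphi(M)) = \rho_0(M')$. The same argument applies to $p^i M \to p^i M'$, whose kernel lies in $\ker \varphi$ and whose cokernel is a quotient of $\coker \varphi$.

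(b) The image in $M/pM$ of each of the given submodules is finite and stable under an infinite subgroup. It is therefore killed by $g - 1$ for some $g \ne 1$ in $G$. So $M/pM$ is generated by $\Omega$-torsion elements.
\end{proof}

\subsection{Divisors of degree zero}
The primes of $K_\Sigma$ above $\Sigma$ form the non-empty profinite $\GG$-set $S = \coprod_{v \in \Sigma} \GG/\GG_v$. Let $P = \bigoplus_{v \in \Sigma} \Z_p\ps{\GG/\GG_v}$ be the free compact $\Z_p$-module on $S$. Sending each element of $S$ to $1$ defines $\Delta$ by the exact sequence
\begin{equation} \label{eq:Delta}
0 \longrightarrow \Delta \longrightarrow P \longrightarrow \Z_p \longrightarrow 0.
\end{equation}

\begin{def1}
For a lattice $T$ and $0 \le n \le \infty$, we define compact $\Lambda$-modules
\[ X_T(K_n) = (\Delta \otimes T)_{U_n}, \qquad P_T(K_n) = (P \otimes T)_{U_n}. \]
\end{def1}

Note that $X_T(K_\infty)_{G_n} = X_T(K_n)$. From now on we omit the field when it is $K_\infty$, and write $X_T$, $P_T$, $Y_T$, $Y_A$, $Y_\Sigma$ and $Y$.

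\begin{prop} \label{prop:sequence}
For every lattice $T$ there are exact sequences of $\Lambda$-modules
\begin{equation} \label{eq:sequence}
0 \longrightarrow Y_T(K_n) \longrightarrow X_T(K_n) \longrightarrow P_T(K_n) \qquad (0 \le n \le \infty),
\end{equation}
compatible with the transition maps. The module $X_T$ is finitely generated, and $P_T$ is small. Consequently $Y_T$ and $X_T$ have the same rank and the same invariants $\rho_i$.
\end{prop}

\begin{proof}
Put $D = T^\vee$. Tensoring \eqref{eq:Delta} with $T$ and dualising gives an exact sequence $0 \to D \to C \to C/D \to 0$ of discrete $\GG$-modules. Here $C = (P \otimes T)^\vee$ is the module of locally constant functions $S \to D$, the submodule $D$ consists of the constants, and $C/D = (\Delta \otimes T)^\vee$. For finite $n$, consider the cohomology sequence
\[ C^{U_n} \longrightarrow (C/D)^{U_n} \longrightarrow H^1(U_n, D) \stackrel{\alpha}{\longrightarrow} H^1(U_n, C). \]
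The group $U_n$ has one orbit on $S$ for each $w \in \Sigma(K_n)$, and the stabiliser of a point in it is a decomposition group $U_{n,w}$. By Shapiro's lemma, $\alpha$ is therefore the restriction map to $\bigoplus_w H^1(U_{n,w}, D)$. Inflation embeds $H^1(U_{n,w}, D)$ into $H^1(K_{n,w}, D)$, so $\ker \alpha = \Sel_0(K_n, D)$. We obtain exact sequences
\[ C^{U_n} \longrightarrow (C/D)^{U_n} \longrightarrow \Sel_0(K_n, D) \longrightarrow 0, \]
compatible with restriction and with the action of $G$. Their direct limit is the corresponding sequence for $n = \infty$. Dualising gives \eqref{eq:sequence}.

The group $H^1(\GG, D[p])$ is finite by Hermite's theorem, and it surjects onto $H^1(\GG, D)[p]$. So $Y_T(K)$ is finitely generated over $\Z_p$, as is $P_T(K) = \bigoplus_v T_{\GG_v}$. By \eqref{eq:sequence} the same holds for $(X_T)_G = X_T(K)$, and Nakayama's lemma shows that $X_T$ is finitely generated over $\Lambda$.

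Finally, $P_T$ is generated over $\Lambda$ by the images of $\tilde v \otimes T$, $v \in \Sigma$. The image of $\tilde v \otimes T$ is stable under the infinite group $D_v$, so $P_T$ is small by Lemma~\ref{lemma:small}(b). The last assertion follows from Lemma~\ref{lemma:small}(a).
\end{proof}

\subsection{Class groups}
We now take $T = \Z_p$ and abbreviate $X = X_{\Z_p} = \Delta_{U_\infty}$.

\begin{prop} \label{prop:class}
The modules $X$ and $Y$ are finitely generated and torsion over $\Lambda$, and $\rho_i(X) = f_i(Y)$ for all $i \ge 0$.
\end{prop}

\begin{proof}
Let $\varphi \colon X \to \Lambda$ be a homomorphism. For finite $n$, its composite with $\Lambda \to \Z_p[G/G_n]$ factors through $X_{G_n} = X_{\Z_p}(K_n)$. By \eqref{eq:sequence}, the image of $Y_\Sigma$ in $X_{\Z_p}(K_n)$ lies in the finite group $Y_\Sigma(K_n)$. Since $\Z_p[G/G_n]$ is a torsion-free group, the composite kills $Y_\Sigma$. This holds for all $n$, so $\varphi(Y_\Sigma) = 0$. But $X/Y_\Sigma \subseteq P_{\Z_p}$ is $\Lambda$-torsion, and hence $\varphi = 0$. As noted in Section~\ref{subsection:uniform}, it follows that $\rg_\Lambda(X) = 0$.

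By class field theory, $Y$ is the Galois group of the maximal unramified abelian pro-$p$-extension of $K_\infty$. The kernel of $Y \twoheadrightarrow Y_\Sigma$ is topologically generated by the decomposition groups above $\Sigma$, that is, by the $G$-conjugates of the images $Z_v$ of $\GG_v \cap U_\infty$ in $Y$. Each $Z_v$ is procyclic, because the extension is unramified, and it is stable under $D_v$. Thus the kernel is $\sum_{v \in \Sigma} \Lambda Z_v$, which is small by Lemma~\ref{lemma:small}(b).

Therefore the composite $Y \twoheadrightarrow Y_\Sigma \hookrightarrow X$ has small kernel and cokernel. So $Y$ is finitely generated of rank zero, and $\rho_i(X) = \rho_i(Y) = f_i(Y)$ by Lemmas~\ref{lemma:small}(a) and \ref{lemma:rho}(b).
\end{proof}

\section{Main theorems} \label{section:4}

In this section $T = A[p^\infty]^\vee$.

\subsection{Uniform extensions}
Theorem~\ref{thm:A} is the sum over $i < j$ of the following equalities.

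\begin{thm} \label{thm:main}
If $A[p^k] \subseteq A(K_\infty)$, then
\[ \rg_\Lambda(Y_A) + f_i(Y_A) = 2d \cdot f_i(Y) \qquad (0 \le i < k). \]
\end{thm}

\begin{proof}
The group $U_\infty$ acts trivially on $T/p^kT = A[p^k]^\vee$. Hence we have isomorphisms of $\Lambda$-modules
\begin{equation} \label{eq:key}
X_T/p^k X_T \cong (\Delta \otimes T/p^k T)_{U_\infty} \cong X \otimes T/p^k T.
\end{equation}
Since $T$ is free over $\Z_p$, it follows for $i < k$ that
\[ p^i X_T/p^{i+1} X_T \cong (p^i X/p^{i+1} X) \otimes T/pT. \]
As $G$ is a pro-$p$-group, $T/pT$ has a $G$-stable filtration whose $2d$ quotients are the trivial module $\F_p$. The right hand side thus has a filtration whose $2d$ quotients are isomorphic to $p^iX/p^{i+1}X$, and so $\rho_i(X_T) = 2d \cdot \rho_i(X)$. By Lemma~\ref{lemma:rho}(b) and Propositions~\ref{prop:sequence} and \ref{prop:class},
\[ \rg_\Lambda(Y_A) + f_i(Y_A) = \rho_i(Y_A) = \rho_i(X_T) = 2d \cdot \rho_i(X) = 2d \cdot f_i(Y). \qedhere \]
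\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{rem}
We have not used the finite-level estimate \cite[Theorem~7.1]{KM}, but it follows in the same way. Let $L \subseteq K_\Sigma$ be finite over $K$ with $A[p^k] \subseteq A(L)$, and put $s = |\Sigma(L)|$. The proofs of \eqref{eq:sequence} and \eqref{eq:key}, as statements on $\Z_p$-modules, apply to $\Gal(K_\Sigma/L)$. For a finitely generated $\Z_p$-module $M$, let $\ell(M)$ be the length of $M/p^kM$. This function is subadditive and does not increase on submodules or quotients. As $P_T(L)$ and $P_{\Z_p}(L)$ are generated by $2ds$ and $s$ elements, both $\ell(Y_T(L))$ and $2d\,\ell(Y_\Sigma(L))$ lie between $\ell(X_T(L)) - 2dks$ and $\ell(X_T(L))$. Since $\ell(Y(L))$ and $\ell(Y_\Sigma(L))$ differ by at most $ks$, we get
\[ |\ell(Y_T(L)) - 2d\, \ell(Y(L))| \le 4dks. \]
\end{rem}

\subsection{Trivialising extensions}
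For the rest of the article we assume that $A[p^\infty] \subseteq A(K_\infty)$. The Weil pairing shows that $K_\infty$ contains all $p$-power roots of unity. So our standing hypothesis that no member of $\Sigma$ splits completely is now automatic. Moreover, the residue fields of $K_\infty$ away from $p$ have no extensions of degree $p$, and hence $Z_v = 0$ for $v \nmid p$.

Taking $i$ large in Theorem~\ref{thm:main} shows that $Y_A$ is $\Lambda$-torsion. Since $U_\infty$ acts trivially on $T$, the map $X_T \to P_T$ is the tensor product of $X \to P_{\Z_p}$ with $T$. Its kernel is therefore
\begin{equation} \label{eq:twist}
Y_A \cong Y_\Sigma \otimes T,
\end{equation}
a well-known isomorphism (cf.~\cite[Lemma~3.8]{coates-sujatha}).

\begin{thm} \label{thm:B}
Let $H \subseteq G$ be a uniform subgroup whose fixed field $F$ satisfies $A[p^\infty] \subseteq A(F)$. Assume that $F$ has finitely many primes above $p$, and that none of them splits completely in $K_\infty$. If $Y_A$ is finitely generated over $\Z_p\ps{H}$, then so is $Y$, and
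\[ \rg_{\Z_p\ps{H}}(Y_A) = 2d \cdot \rg_{\Z_p\ps{H}}(Y). \]
\end{thm}

\begin{proof}
By \eqref{eq:twist} we have $Y_A \cong Y_\Sigma^{2d}$ over $\Z_p\ps{H}$. The kernel of $Y \twoheadrightarrow Y_\Sigma$ is generated over $\Z_p\ps{H}$ by one procyclic group for each prime of $F$ above $p$. Each of these is stable under the corresponding decomposition subgroup of $H$, which is infinite. By Lemma~\ref{lemma:small}(b) for $H$, the kernel is finitely generated of rank zero over $\Z_p\ps{H}$.
\end{proof}

\begin{rem} \label{rem:B}
The condition on splitting in $K_\infty/F$ does not appear in the statement of \cite[Theorem~1.2]{KM}. The proof there, however, uses that the fixed field of $H^{p^n}$ has $\mathcal{O}(p^{(\dim H - 1)n})$ primes above $\Sigma$, and this bound implies our condition. Without the condition, our argument gives the equality only with $Y_\Sigma$ in place of $Y$.
\end{rem}

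\subsection{\texorpdfstring{$\Z_p^l$}{Zp\textasciicircum l}-extensions}
Let $G \cong \Z_p^l$, and let $M$ be a finitely generated torsion $\Lambda$-module. Write its characteristic power series as $p^m g_M$ with $p \nmid g_M$, and let $\overline{g}_M \in \Omega$ be the reduction of $g_M$. Following \cite{cuoco-monsky}, we set $l_0(M) = \sum_\PP v_\PP(\overline{g}_M)$, where $\PP$ runs over the prime ideals $(\sigma - 1)$ of $\Omega$ with $\sigma \in G \setminus G^p$.

\begin{lemma} \label{lemma:l0}
\textup{(a)} Let $N = M/M[p^\infty]$. Then $v_\PP(\overline{g}_M)$ is the length of the $\Omega_\PP$-module $(N/pN)_\PP$.

\textup{(b)} If $G/H \cong \Z_p$ and $M$ is finitely generated over $\Z_p\ps{H}$, then $l_0(M) \le \rg_{\Z_p\ps{H}}(M)$.
\end{lemma}

\begin{proof}
(a) The characteristic power series of $N$ is $g_M$. Let $R$ be the localisation of $\Lambda$ at the preimage of $\PP$, a regular local ring of dimension $2$. The module $R \otimes_\Lambda N$ has no $p$-torsion, so its projective dimension is at most $1$ by the Auslander--Buchsbaum formula. Being torsion, it is the cokernel of a square matrix $B$, and $\det B$ generates its characteristic ideal $g_M R$. Now $(N/pN)_\PP$ is the cokernel of the reduction $\overline{B}$ over the discrete valuation ring $R/pR = \Omega_\PP$. Its length is $v_\PP(\det \overline{B}) = v_\PP(\overline{g}_M)$.

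(b) Both sides are additive, so we may assume that $M = \Lambda/\mathfrak{q}$ for a non-zero prime ideal $\mathfrak{q}$. If $\mathfrak{q}$ has height at least $2$, then $l_0(M) = 0$. Otherwise $\mathfrak{q} = (g)$. Write $\Lambda = \Z_p\ps{H}\ps{t}$. Since $M$ is finitely generated over $\Z_p\ps{H}$, the image of $g$ in $\F_p\ps{t}$ is non-zero, say of order $r$. By Weierstrass division, $M$ is free of rank $r$ over $\Z_p\ps{H}$. Each factor $\sigma - 1$ of $\overline{g}$ maps into $t\F_p\ps{t}$, and so $l_0(M) \le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Sigma$ consist of the primes above $p$ and the primes of bad reduction. For $v \mid p$, the module $\Lambda Z_v/p\Lambda Z_v$ is a quotient of $\F_p\ps{G/D_v}$, which has Krull dimension at most $l - 2$. Hence $\Lambda Z_v$ has dimension at most $l - 1$, that is, it is pseudo-null. As $Z_v = 0$ for $v \nmid p$, we conclude that $l_0(Y) = l_0(Y_\Sigma)$.

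Let $N = Y_\Sigma/Y_\Sigma[p^\infty]$. By \eqref{eq:twist}, the reduction of $Y_A/Y_A[p^\infty]$ modulo $p$ is $(N/pN) \otimes T/pT$. As in the proof of Theorem~\ref{thm:main}, this module has a filtration with $2d$ quotients isomorphic to $N/pN$. Lemma~\ref{lemma:l0}(a) now gives $l_0(Y_A) = 2d \cdot l_0(Y_\Sigma) = 2d \cdot l_0(Y)$. The final assertion is Lemma~\ref{lemma:l0}(b) for $M = Y_A$.
\end{proof}

\begin{thebibliography}{DdSMS99}

\bibitem[BE78]{bieri-eckmann}
R.~Bieri and B.~Eckmann.
Relative homology and Poincar\'e duality for group pairs.
\emph{J. Pure Appl. Algebra}, 13:277--319, 1978.

\bibitem[CM81]{cuoco-monsky}
A.~A. Cuoco and P.~Monsky.
Class numbers in $\Z_p^d$-extensions.
\emph{Math. Ann.}, 255:235--258, 1981.

\bibitem[CS05]{coates-sujatha}
J.~Coates and R.~Sujatha.
Fine Selmer groups of elliptic curves over $p$-adic Lie extensions.
\emph{Math. Ann.}, 331:809--839, 2005.

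\bibitem[DdSMS99]{Dixon}
J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann and D.~Segal.
\emph{Analytic pro-$p$ groups}.
Cambridge University Press, second edition, 1999.

\bibitem[How02]{howson}
S.~Howson.
Euler characteristics as invariants of Iwasawa modules.
\emph{Proc. London Math. Soc.}, 85:634--658, 2002.

\bibitem[Iwa59]{iwasawa}
K.~Iwasawa.
On $\Gamma$-extensions of algebraic number fields.
\emph{Bull. Amer. Math. Soc.}, 65:183--226, 1959.

\bibitem[Kat26]{kataoka}
T.~Kataoka.
Construction of Galois modules describing ideal class groups and applications to Iwasawa theory.
arXiv:2610.29071, 2026.

\bibitem[KM21]{KM}
S.~Kleine and K.~M\"uller.
Fine Selmer groups and ideal class groups.
arXiv:2110.07386, 2021.

\bibitem[KM22]{KM2}
S.~Kleine and K.~M\"uller.
Fine Selmer groups of modular forms.
arXiv:2205.06615, 2022.

\bibitem[Lim17]{lim}
M.~F. Lim.
Comparing the $\pi$-primary submodules of the dual Selmer groups.
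\emph{Asian J. Math.}, 21, 2017. arXiv:1409.0942.

\bibitem[LM16]{lim-murty}
M.~F. Lim and V.~K. Murty.
The growth of fine Selmer groups.
\emph{J. Ramanujan Math. Soc.}, 31:79--94, 2016.

\bibitem[LS18]{lim-sujatha}
M.~F. Lim and R.~Sujatha.
Fine Selmer groups of congruent Galois representations.
\emph{J. Number Theory}, 187:66--91, 2018. arXiv:1603.08640.

\bibitem[OV03]{ochi-venjakob}
Y.~Ochi and O.~Venjakob.
On the ranks of Iwasawa modules over $p$-adic Lie extensions.
\emph{Math. Proc. Cambridge Philos. Soc.}, 135:25--43, 2003.

\bibitem[Per11]{perbet}
G.~Perbet.
Sur les invariants d'Iwasawa dans les extensions de Lie $p$-adiques.
\emph{Algebra Number Theory}, 5:819--848, 2011.

\bibitem[RW96]{ritter-weiss}
J.~Ritter and A.~Weiss.
A Tate sequence for global units.
\emph{Compositio Math.}, 102:147--178, 1996.

\end{thebibliography}

\end{document}
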